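# Communication-constrained testing of many hypotheses: Instance optimality, interaction, and a Hellinger max-cut formula

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of identifying one of $M$ distributions when every sample must pass through a constrained channel, such as a quantizer with $D$ levels. For $M=2$, the sample complexity is governed by the Hellinger distance. For larger $M$, the known general upper and lower bounds differ by a factor of $\log M$ or more.

We give a single-letter formula for the number of samples that adaptive protocols need to make the sum of the error probabilities small. It is correct up to constant factors for every $M$, every set of channels, and every family with bounded likelihood ratios. The lower bound holds for blackboard protocols, so repeated interaction saves at most a constant factor. If the likelihood ratios are bounded by $B$, the formula is accurate to a factor of order $\min\{2+\log B,\log M\}$, and this factor is attained. For tests that are robust in total variation, the formula is accurate to a logarithm on every family.

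For a constant number of messages and a common error level, we evaluate the formula up to a logarithm through a reverse data processing inequality for $M$ distributions. The relevant quantity is the Hellinger distance across the best cut of the hypotheses under a least favorable prior. This yields a polynomial-time protocol. Under local privacy, the same approach gives a polynomial-time protocol that is optimal up to constants on every family at error levels below $1/M$.

## 1 Introduction

When data are spread over many devices, a statistician rarely sees the samples themselves. Each sample is first quantized [Tsi93, BGMNW16, ACT20] or privatized [DJW18], and the design of that step becomes part of the statistical problem. This paper asks how many samples are then needed to decide among finitely many hypotheses.

Let $\mathcal P=\{p_1,\dots,p_M\}$ be a family of distributions on $[k]$. Each of $n$ users holds an independent sample from the same unknown member of $\mathcal P$ and reports it through a channel from a set $\mathcal T$. The main example is the set $\mathcal T_D$ of all channels with $D$ outputs. A server must name the distribution. Following Pensia, Jog, and Loh [PJL22], we require the $M$ error probabilities to sum to at most $0.1$.

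We write $n^*_{\rm ada}$ for the number of users needed when each channel may depend on earlier messages. We write $n^*_{\rm bb}$ for the number needed in the blackboard model, where users may speak repeatedly.

For $M=2$, the problem is well understood. Quantization costs at most a logarithmic factor over the unconstrained rate $1/d_h^2(p_1,p_2)$ [PJL22, BNOP21], and sequential adaptivity does not help [KPJ25]. For larger $M$, Pensia, Jog, and Loh analyze a tournament whose cost grows as $M\log M$, and they exhibit families that need $\Omega(M)$ samples. These worst-case bounds do not say which families are expensive.

**A formula for the sample complexity.** Our first question is the following:

> *Which quantity determines the sample complexity of a given family $\mathcal P$, as the Hellinger distance does for two distributions?*

Three lines of work give partial answers. Feldman [Fel17] characterizes communication-limited inference up to polynomial factors. The decision-estimation coefficient [FKQR21, FGH23, CR25] gives bounds for general interactive problems that differ by a factor of $\log M$. In high-dimensional families, this factor is as large as the dimension. Nitinawarat, Atia, and Veeravalli [NAV13] give upper and lower bounds on the error exponent of adaptive tests with a fixed sample size. Their converse treats one pair of hypotheses at a time and can be loose by a factor of order $M$ (cf. Example 5.5).

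We give a formula that is accurate up to constants. For a prior $\mu$ on $[M]$, let
$$
\Phi(\mu):=\sup_{\mathbf T\in\mathcal T}\sum_{i,j}\mu_i\mu_j\,d_h^2(\mathbf Tp_i,\mathbf Tp_j),
\qquad
\Gamma^*:=\inf_{\delta}\ \sup_{\mu}\ \frac{\min_{a}\sum_{i\ne a}\mu_i\log(1/\delta_i)}{\Phi(\mu)},
$$
where the infimum is over $\delta\in(0,0.1]^M$ with $\sum_i\delta_i\le1$. If all likelihood ratios are at most $B$, Theorem 4.1 shows that
$$
\frac{\Gamma^*}{\min\{2+\log B,\ \log M\}}\ \lesssim\ n^*_{\rm bb}\ \le\ n^*_{\rm ada}\ \lesssim\ \Gamma^*. \tag{1}
$$
For bounded $B$, both sample complexities are therefore $\Theta(\Gamma^*)$, with no hidden dependence on $M$, $k$, or $\mathcal T$. The denominator in (1) cannot be improved (Proposition A.1).

The formula is simpler if every hypothesis must have the same error probability $\delta\le\min\{0.1,1/M\}$. For bounded $B$, the sample complexity is then
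$$
\Theta\!\left(\frac{\log(1/\delta)}{\Phi_*}\right),\qquad\text{where}\quad \Phi_*:=\inf_{\mu:\ \max_i\mu_i\le1/2}\Phi(\mu). \tag{2}
$$

Bounds of the form $1/\Phi_*\lesssim n\lesssim\log(M/\delta)/\Phi_*$ are essentially contained in the theory of the decision-estimation coefficient. Our upper bound uses the exploration-by-optimization method from that literature [LS20, LG21, FRSS22, CR25], and our lower bound uses a change of measure as in [FKQR21, KTH22]. The new step is to use the permitted error probabilities as the initial weights of the algorithm and to demand progress at rate proportional to $\log(1/\delta_i)$ under hypothesis $i$. The cost of finding a hypothesis is then absorbed by the cost of confirming it, which every protocol must pay.

**Robustness.** Theorem 4.1 allows each hypothesis to be a convex set of distributions. When these sets are total variation balls of radius $\epsilon$, no assumption on likelihood ratios is needed: the formula is accurate to a factor $O(\log(en/\epsilon))$ on every family (Theorem 4.7).

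**An explicit formula and an efficient protocol.** The quantity $\Phi_*$ still involves an optimization over channels, which leads to our second question:

> *Can the sample complexity be read off from the unquantized distributions, and can it be attained in polynomial time?*

Given a prior $\mu$ and a set $A\subseteq[M]$, let $p_A$ be the $\mu$-mixture of the hypotheses in $A$. Define
$$
\Psi_*:=\inf_{\mu:\ \max_i\mu_i\le1/2}\ \max_{A\subseteq[M]}\ \mu(A)\mu(A^c)\,d_h^2(p_A,p_{A^c}). \tag{3}
$$
For $\mathcal T=\mathcal T_D$, Theorem 3.1 shows that every family satisfies
$$
\frac{\Psi_*}{\max\{1,\log(1/\Psi_*)/D\}}\ \lesssim\ \Phi_*\ \lesssim\ D\,\Psi_*. \tag{4}
$$
When $M=2$, we have $\Psi_*=d_h^2(p_1,p_2)/4$, and the left inequality is the reverse data processing inequality of [PJL22, BNOP21]. For general $M$, it leads to a simple protocol: cut the plausible hypotheses in two with a semidefinite program, apply the binary threshold quantizer to the two mixtures, update, and repeat.

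**Our contributions.**

1. (Sample complexity.) We prove the characterizations (1) and (2) for arbitrary channel constraints, for both sequential and blackboard protocols (Theorem 4.1).
2. (Robust tests.) We determine the robust sample complexity of every family up to a logarithm (Theorem 4.7).
3. (Reverse data processing.) We prove (4), together with an equivalent spectral formula (Theorem 3.1).
4. (Efficient protocols.) For bounded $B$ and $\delta\le1/M$, we give a polynomial-time protocol within a factor $O(D+\log(1/\Psi_*))$ of the optimum. Under local privacy, the factor is an absolute constant on every family (Theorems 5.2 and 5.4).

Section 2 sets up the problem. Section 3 proves the reverse data processing inequality, and Section 4 proves the characterization. Section 5 contains the efficient protocols and an example. The appendix shows that the dependence on $B$ is sharp.

## 2 Preliminaries

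**Notation.** We write $\Delta_k$ for the set of distributions on $[k]$ and $\langle p,f\rangle:=\sum_xp(x)f(x)$. The squared Hellinger distance is $d_h^2(p,q):=\sum_x(\sqrt{p(x)}-\sqrt{q(x)})^2\in[0,2]$, so that $\sum_x\sqrt{p(x)q(x)}=1-d_h^2(p,q)/2$. A channel $\mathbf T$ has input alphabet $[k]$ and a finite output alphabet, and $\mathbf Tp$ is its output distribution. Logarithms are natural, and $\lesssim,\gtrsim,\asymp$ hide absolute constants. Running times count arithmetic operations on real numbers. A prior $\mu\in\Delta_M$ is *balanced* if $\|\mu\|_\infty\le1/2$.

### 2.1 Basic facts

**Fact 2.1 (Divergences).**

1. We have $d_{\rm TV}^2\le d_h^2\le2d_{\rm TV}$ and $d_h^2(p,q)\le\chi^2(p\|q)$. Both $d_h^2$ and $\mathrm{KL}$ are jointly convex and satisfy the data processing inequality.
2. ([YB98, Lemma 4].) If $q\le Bp$ pointwise, then $\mathrm{KL}(q\|p)\le(2+\log B)\,d_h^2(q,p)$.

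**Fact 2.2 (Reverse data processing for two distributions [PJL22, Corollary 3.4]).** Given distinct $p,q\in\Delta_k$ and $D\ge2$, one can find in $\mathrm{poly}(k,D)$ time a channel $\mathbf T\in\mathcal T_D$ with
$$
d_h^2(\mathbf Tp,\mathbf Tq)\gtrsim\frac{d_h^2(p,q)}{\max\{1,\log(4/d_h^2(p,q))/D\}}.
$$

**Fact 2.3 (Quadratic forms on the cube).** Let $K$ be a positive semidefinite matrix, and let $\kappa$ be the maximum of $s^\top Ks$ over sign vectors $s$.

1. (Little Grothendieck inequality [Nes98], in its dual semidefinite form.) There are $\lambda_i\ge0$ with $K\preceq\mathrm{diag}(\lambda)$ and $\sum_i\lambda_i\le\pi\kappa/2$.
2. ([AN06].) A sign vector with $s^\top Ks\gtrsim\kappa$ can be found in deterministic polynomial time.

The algorithm of [AN06] returns sign vectors $s,s'$ with $s^\top Ks'\gtrsim\kappa$. Since $K\succeq0$, the better of the two satisfies the second statement.

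### 2.2 Hypothesis testing under channel constraints

The hypotheses are nonempty compact convex sets $\mathcal C_1,\dots,\mathcal C_M\subseteq\Delta_k$, with $M\ge2$. They are *simple* if each set is a singleton. A *selection* is a tuple $\mathbf p=(p_1,\dots,p_M)$ with $p_i\in\mathcal C_i$.

Let $B\in[1,\infty]$ be the smallest number such that $\mathbf Tp\le B\,\mathbf Tp'$ pointwise for all $\mathbf T\in\mathcal T$ and $p,p'\in\bigcup_i\mathcal C_i$. It is at most the largest likelihood ratio between the input distributions.

**Definition 2.4 (Protocols).** User $t\in[n]$ holds a sample $X_t$. All messages and random coins take finitely many values. Public coins count as part of the transcript, and the server's answer is a function of the transcript.

- In an *adaptive* protocol, the users speak once each, in order. User $t$ passes $X_t$ through a channel in $\mathcal T$ that is determined by the public coins and the earlier messages.
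- In a *blackboard* protocol, users may speak any bounded number of times. The transcript so far determines the next speaker, whose message may also depend on that user's sample and private coins. We require the following for every $t$: once the public coins and the samples and coins of all other users are fixed, the channel from $X_t$ to the transcript is a member of $\mathcal T$ followed by some further channel.

Every adaptive protocol is a blackboard protocol. If each user writes at most $b$ bits in total, the requirement holds with $\mathcal T=\mathcal T_{2^b}$, because at most $2^b$ transcripts remain possible after the fixing.

**Definition 2.5 (Sample complexity).** For $\delta\in(0,0.1]^M$, let $n_{\rm ada}(\delta)$ be the least $n$ for which an adaptive protocol errs with probability at most $\delta_i$ whenever the samples are i.i.d. from a member of $\mathcal C_i$. Let $n^*_{\rm ada}$ be the least $n$ for which the $M$ worst-case error probabilities can sum to at most $0.1$. Define $n_{\rm bb}(\delta)$ and $n^*_{\rm bb}$ in the same way for blackboard protocols.

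We call $\delta\in(0,0.1]^M$ *admissible* if $\sum_i\delta_i\le1$. A scalar $\delta$ stands for the constant vector.

**Fact 2.6 (Changing one user at a time).** Fix a blackboard protocol and $p,q\in\Delta_k$. Let $\Pi_p$ and $\Pi_q$ be the laws of the transcript when all samples come from $p$ and from $q$, respectively. Let $\Pi_{p,t}$ be its law when $X_t\sim p$ and the other samples come from $q$. Then:

1. $\mathrm{KL}(\Pi_q\|\Pi_p)=\sum_t\mathrm{KL}(\Pi_q\|\Pi_{p,t})$.
2. ([Jay09]; [BGMNW16, Lemma 2].) $d_h^2(\Pi_q,\Pi_p)\lesssim\sum_td_h^2(\Pi_q,\Pi_{p,t})$.

For the first statement, recall that the probability of a transcript $u$ given the samples factors as $\prod_tf_t(u,x_t)$ [BJKS04]. Hence $\Pi_p(u)/\Pi_q(u)=\prod_t\big(\Pi_{p,t}(u)/\Pi_q(u)\big)$ whenever $\Pi_q(u)>0$. Taking logarithms and averaging under $\Pi_q$ gives the identity.

### 2.3 The formula

For a prior $\mu$ and a selection $\mathbf p$, let $p_\mu:=\sum_i\mu_ip_i$ and
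$$
\Phi_{\mathbf T}(\mu,\mathbf p):=\sum_{i,j}\mu_i\mu_j\,d_h^2(\mathbf Tp_i,\mathbf Tp_j),\qquad \Phi(\mu,\mathbf p):=\sup_{\mathbf T\in\mathcal T}\Phi_{\mathbf T}(\mu,\mathbf p).
$$
We omit $\mathbf p$ when it is fixed. Given $\delta$, write $\ell_i:=\log(1/\delta_i)\ge\log10$, and define
$$
G_\delta(\mu):=\min_{a\in[M]}\sum_{i\ne a}\mu_i\ell_i,\qquad
\Gamma(\delta):=\sup_{\mu,\mathbf p}\frac{G_\delta(\mu)}{\Phi(\mu,\mathbf p)},\qquad
\Gamma^*:=\inf_{\delta\text{ admissible}}\Gamma(\delta).
$$
The supremum excludes point masses, for which $G_\delta(\mu)=0$. Let $\Phi_*$ be the infimum of $\Phi(\mu,\mathbf p)$ over balanced priors and selections.

**Lemma 2.7.** Fix a selection and a prior $\mu$.

1. For every channel $\mathbf T$ and every $q\in\Delta_k$,
$$\sum_i\mu_i\,d_h^2(\mathbf Tp_i,\mathbf Tp_\mu)\le\Phi_{\mathbf T}(\mu)\le2\sum_i\mu_i\,d_h^2(\mathbf Tp_i,\mathbf Tq).$$
2. If $\mu$ is not a point mass, there is an explicit balanced prior $\bar\mu$ such that $\Phi_{\mathbf T}(\mu)\ge(1-\|\mu\|_\infty)\Phi_{\mathbf T}(\bar\mu)$ for every $\mathbf T$.

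*Proof.* The first inequality is convexity. The second holds because $\Phi_{\mathbf T}(\mu)$ is twice the variance of the vector $\sqrt{\mathbf Tp_i}$ when $i\sim\mu$.

For part 2, take $\bar\mu=\mu$ if $\mu$ is balanced. Otherwise $\mu_a>1/2$ for some $a$. Let $\nu$ be $\mu$ conditioned on $i\ne a$, and let $\bar\mu$ be the equal mixture of $\nu$ and the point mass at $a$. Put $H:=\sum_j\nu_jd_h^2(\mathbf Tp_a,\mathbf Tp_j)$. Then $\Phi_{\mathbf T}(\mu)\ge2\mu_a(1-\mu_a)H\ge(1-\mu_a)H$, while part 1 with $q=p_a$ gives $\Phi_{\mathbf T}(\bar\mu)\le H$. ∎

For scalar $\delta$, we have $G_\delta(\mu)=(1-\|\mu\|_\infty)\log(1/\delta)$. Lemma 2.7 therefore gives
$$
\frac{\log(1/\delta)}{2\Phi_*}\le\Gamma(\delta)\le\frac{\log(1/\delta)}{\Phi_*}. \tag{5}
$$

## 3 Reverse data processing inequality for many distributions

In this section, the hypotheses are simple and distinct, and $\mathcal T=\mathcal T_D$. We make no assumption on likelihood ratios.

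### 3.1 Main result

For a prior $\mu$ and $A\subseteq[M]$ with $0<\mu(A)<1$, let $p_A:=\sum_{i\in A}\mu_ip_i/\mu(A)$ and
$$\psi(\mu,A):=\mu(A)\mu(A^c)\,d_h^2(p_A,p_{A^c}).$$
Set $\psi(\mu,A)=0$ for all other $A$. Then $\Psi_*$ in (3) is the infimum of $\max_A\psi(\mu,A)$ over balanced priors.

We also use a spectral quantity, of a kind familiar from statistical query lower bounds [Yan05, Fel17]. Let $\sigma(\mu,q)$ be the smallest $\sigma$ such that
$$
\sum_i\mu_i\langle p_i-q,f\rangle^2\le\sigma\,\langle q,f^2\rangle\qquad\text{for all }f\in\mathbb R^k, \tag{6}
$$
or $\infty$ if there is none. Let $\sigma_*$ be the infimum of $\sigma(\mu,q)$ over balanced $\mu$ and all $q\in\Delta_k$. Finally, let $R(\psi):=\max\{1,\log(1/\psi)/D\}$.

**Theorem 3.1 (Reverse data processing inequality).** For every family and every $D\ge2$,
$$
\frac{\Psi_*}{2}\le\sigma_*\le12\pi\Psi_*\qquad\text{and}\qquad\frac{\Psi_*}{R(\Psi_*)}\lesssim\Phi_*\le2D\sigma_*.
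$$
Moreover, given a balanced prior $\mu$, one can find in $\mathrm{poly}(M,k,D)$ time a channel $\mathbf T\in\mathcal T_D$ with $\Phi_{\mathbf T}(\mu)\gtrsim\Psi_*/R(\Psi_*)$.

Both bounds on $\Phi_*$ are attained up to constants. The lower bound is attained for $M=2$ by the hard instances of [PJL22, Theorem 4.3], and the upper bound is attained in Example 5.5.

### 3.2 From cuts to eigenvalues

The main step shows that a prior with no good cut can be reweighted so that no test function separates the hypotheses well.

**Lemma 3.2.** Let $\mu$ be balanced and let $q=p_\mu$. On the support of $q$, define the vectors $z_i:=\mu_i(p_i-q)/\sqrt q$. Let $K$ be their Gram matrix, and let $\kappa:=\max_{s\in\{\pm1\}^M}s^\top Ks$.

1. If $A=\{i:s_i=1\}$, then $s^\top Ks\le4\psi(\mu,A)$.
2. There is a balanced prior $\mu'$ with $\sigma(\mu',q)\le3\pi\kappa$.

*Proof.* Indices with $\mu_i=0$ may be discarded. Every remaining $p_i$ is then supported within the support of $q$.

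For part 1, let $\alpha=\mu(A)$. Since $\sum_iz_i=0$, we have $s^\top Ks=4\|\sum_{i\in A}z_i\|^2$. This vanishes if $\alpha\in\{0,1\}$. Otherwise, $q=\alpha p_A+(1-\alpha)p_{A^c}$ gives
$$
s^\top Ks=4\alpha^2(1-\alpha)^2\sum_x\frac{(p_A(x)-p_{A^c}(x))^2}{q(x)}.
$$
By Cauchy–Schwarz, $(\sqrt{p_A}+\sqrt{p_{A^c}})^2\le q/(\alpha(1-\alpha))$ pointwise. The right side is therefore at most $4\alpha(1-\alpha)d_h^2(p_A,p_{A^c})$.

For part 2, if $\kappa=0$, then $K=0$ and $\mu'=\mu$ works. Otherwise, let $v:=\pi\kappa/2$, take $\lambda$ from Fact 2.3, and put $\lambda_i':=\lambda_i+v\mu_i>0$. Since $K\preceq\mathrm{diag}(\lambda')$, the matrix with columns $z_i/\sqrt{\lambda_i'}$ has operator norm at most one. Applying its transpose to the vector $\sqrt q\,f$ gives
$$
\sum_i\omega_i\langle p_i-q,f\rangle^2\le v\,\langle q,f^2\rangle,\qquad\text{where}\quad\omega_i:=\frac{v\mu_i^2}{\lambda_i'}. \tag{7}
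$$
Let $a$ maximize $\omega_a$, and let $x:=1-\mu_a\ge1/2$. By Cauchy–Schwarz,
$$
W:=\sum_{i\ne a}\omega_i\ge\frac{vx^2}{\sum_{i\ne a}\lambda_i'}\ge\frac{x^2}{1+x}\ge\frac16.
$$
Replace $\omega_a$ by $\min\{\omega_a,W\}$. This preserves (7). The new weight is still the largest one, and it is at most half of the total. Normalizing gives a balanced prior $\mu'$ with $\sigma(\mu',q)\le6v=3\pi\kappa$. ∎

### 3.3 Proof of Theorem 3.1

**Comparing $\sigma_*$ and $\Psi_*$.** For every balanced $\mu$, Lemma 3.2 gives
$$
\sigma_*\le3\pi\kappa\le12\pi\max_A\psi(\mu,A). \tag{8}
$$
Hence $\sigma_*\le12\pi\Psi_*$.

Conversely, suppose that (6) holds for $\mu$, $q$, and $\sigma$, and let $\alpha=\mu(A)\in(0,1)$. Jensen's inequality gives $\alpha\langle p_A-q,f\rangle^2\le\sigma\langle q,f^2\rangle$ for all $f$. It follows that $p_A$ vanishes wherever $q$ does. Taking $f=p_A/q-1$ gives $\alpha\chi^2(p_A\|q)\le\sigma$, and the same argument applies to $A^c$. Therefore
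$$
\psi(\mu,A)\le\alpha\,d_h^2(p_A,q)+(1-\alpha)\,d_h^2(p_{A^c},q)\le2\sigma,
$$
where the first inequality is the variance bound of Lemma 2.7 for two points. Hence $\Psi_*\le2\sigma_*$.

**Upper bound on $\Phi_*$.** Suppose again that (6) holds, and let $\mathbf T\in\mathcal T_D$. Apply (6) to $f=\mathbf T(y|\cdot)$. Since $f^2\le f$,
$$\sum_i\mu_i\big(\mathbf Tp_i(y)-\mathbf Tq(y)\big)^2\le\sigma\,\mathbf Tq(y).$$
Summing over the $D$ outputs after dividing by $\mathbf Tq(y)$ gives $\sum_i\mu_i\chi^2(\mathbf Tp_i\|\mathbf Tq)\le D\sigma$. By Fact 2.1 and Lemma 2.7, $\Phi_{\mathbf T}(\mu)\le2D\sigma$.

**Lower bound on $\Phi_*$ and the algorithm.** Given a balanced $\mu$, form $K$ and use Fact 2.3 to find $s$ with $s^\top Ks\gtrsim\kappa$. Let $A=\{i:s_i=1\}$ and $\psi=\psi(\mu,A)$. By Lemma 3.2 and (8), we have $\psi\gtrsim\kappa\gtrsim\sigma_*\gtrsim\Psi_*$.

Let $\mathbf T$ be the channel of Fact 2.2 for the pair $(p_A,p_{A^c})$. Joint convexity and the bound $d_h^2(p_A,p_{A^c})\ge4\psi$ give
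$$
\Phi_{\mathbf T}(\mu)\ge2\sum_{i\in A,\,j\notin A}\mu_i\mu_j\,d_h^2(\mathbf Tp_i,\mathbf Tp_j)\ge2\mu(A)\mu(A^c)\,d_h^2(\mathbf Tp_A,\mathbf Tp_{A^c})\gtrsim\frac{\psi}{R(\psi)}.
$$
The function $\psi/R(\psi)$ is increasing, and $R(c\Psi_*)\lesssim R(\Psi_*)$ for any absolute constant $c>0$. The claim follows. ∎

## 4 $M$-ary hypothesis testing

We return to convex hypotheses and an arbitrary nonempty set of channels.

**Theorem 4.1 (Sample complexity).** For every admissible $\delta$,
$$
\frac{\Gamma(\delta)}{6(2+\log B)}\le n_{\rm bb}(\delta)\le n_{\rm ada}(\delta)\le98\,\Gamma(\delta),
$$
where the first inequality is omitted if $B=\infty$. Moreover,
$$
\frac{\Gamma^*}{\min\{2+\log B,\ \log M\}}\lesssim n^*_{\rm bb}\le n^*_{\rm ada}\le98\,\Gamma^*.
$$
For simple hypotheses, the upper bounds need no public coins.

Together with (5), this also proves (2).

### 4.1 Upper bound

**Proposition 4.2.** Let $\delta$ be admissible and suppose that $\Gamma:=\Gamma(\delta)<\infty$. There is an adaptive protocol with $\lceil96\Gamma\rceil\le98\Gamma$ users whose error probability under any member of $\mathcal C_i$ is at most $\delta_i^2$.

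We first note that
$$
\ell_{\max}:=\max_i\ell_i\le4\Gamma. \tag{9}
$$
To see this, let $\ell_i=\ell_{\max}$, take any $j\ne i$, and let $\mu$ be the prior on $\{i,j\}$ with $\mu_i\ell_i=\mu_j\ell_j$. Then $G_\delta(\mu)=\mu_i\ell_i$ and $\Phi(\mu,\mathbf p)\le4\mu_i$. In particular, $\Gamma>1/2$, which gives $\lceil96\Gamma\rceil\le98\Gamma$.

Set $\eta:=1/(8\Gamma)$. The protocol maintains a weight for each hypothesis. A *move* is a triple $(\mathbf T,g,a)$ consisting of a channel $\mathbf T\in\mathcal T$, positive multipliers $g_j(y)$ for each hypothesis $j$ and output $y$, and a vote $a\in[M]$. The next lemma says that a random move either votes for the true hypothesis or makes progress toward it.

**Lemma 4.3.** For every $w\in\Delta_M$ with positive entries, there is a finitely supported distribution on moves such that, for all $i$ and all $p\in\mathcal C_i$,
$$
\mathbb E\left[\sum_y\mathbf Tp(y)\,\frac{\sum_jw_jg_j(y)}{g_i(y)}\right]\le\exp\!\big(-\eta\ell_i(3/4-b_i)\big),\qquad\text{where } b_i:=\Pr(a=i).
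$$

*Proof.* Let $\mathcal K$ be the set of tuples $m=(\mu_1p_1,\dots,\mu_Mp_M)$, where $\mu$ is a prior and $\mathbf p$ is a selection. This set is compact and convex. For a move and $m\in\mathcal K$, define
$$
F:=\sum_i\sum_y\mu_i\mathbf Tp_i(y)\,\frac{\sum_jw_jg_j(y)}{g_i(y)}\ +\ \eta\sum_{i\ne a}\mu_i\ell_i .
$$
This is linear in $m$. We claim that, for each $m$, the infimum of $F$ over moves is at most $1$.

Fix $\mu$ and $\mathbf p$. Define
$$\beta:=\sum_i\sqrt{\mu_iw_i}\in(0,1],\qquad\tilde\mu_i:=\frac{\sqrt{\mu_iw_i}}{\beta},\qquad\varphi:=\Phi(\tilde\mu,\mathbf p)\in[0,2].$$

*The first term.* For $\zeta>0$, take $g_i(y):=\sqrt{(\mu_i\mathbf Tp_i(y)+\zeta)/w_i}$. The first term of $F$ is then at most $\sum_y\big(\sum_i\sqrt{w_i(\mu_i\mathbf Tp_i(y)+\zeta)}\big)^2$. As $\zeta\to0$, this tends to
$$
\beta^2\sum_{i,j}\tilde\mu_i\tilde\mu_j\sum_y\sqrt{\mathbf Tp_i(y)\,\mathbf Tp_j(y)}=\beta^2\left(1-\frac{\Phi_{\mathbf T}(\tilde\mu,\mathbf p)}{2}\right).
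$$
The infimum of the first term over $\mathbf T$ and $g$ is thus at most $\beta^2(1-\varphi/2)$.

*The second term.* Let $a$ attain the minimum in $G_\delta(\tilde\mu)$. We use $\mu_i\le2\sqrt{\mu_iw_i}+(\sqrt{\mu_i}-\sqrt{w_i})^2$, then $G_\delta(\tilde\mu)\le\Gamma\varphi$ and (9), to obtain
$$
\eta\sum_{i\ne a}\mu_i\ell_i\le\eta\big(2\beta\,G_\delta(\tilde\mu)+2(1-\beta)\ell_{\max}\big)\le\frac{\beta\varphi}{4}+1-\beta .
$$

The two bounds add up to
$$1-\beta\left[1-\beta+\frac{\varphi(2\beta-1)}{4}\right].$$
The bracket is nonnegative when $\beta\ge1/2$. When $\beta<1/2$, it is at least $1/2$ because $\varphi\le2$. This proves the claim.

Now extend $F$ linearly to finitely supported distributions on moves. The minimax theorem [Fan53] allows us to exchange the infimum and maximum of a function that is affine in each variable, provided that it is continuous in the maximizing variable and that variable ranges over a compact convex set. Hence some distribution on moves satisfies $\mathbb EF\le1+\eta/2$ for all $m\in\mathcal K$.

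Take $\mu$ to be the point mass at $i$, with $p_i=p$. The expectation in the lemma is then at most
$$1+\eta/2-\eta\ell_i(1-b_i)\le1-\eta\ell_i(3/4-b_i),$$
where we used $\ell_i\ge2$. The inequality $1+x\le e^x$ finishes the proof. ∎

*Proof of Proposition 4.2.* Start with weights $W_j=\delta_j$, and let $n=\lceil96\Gamma\rceil$. For $t=1,\dots,n$:

1. Apply Lemma 4.3 to the normalized weights, and record the resulting vector $b_t\in\Delta_M$.
2. Draw a move using public coins. User $t$ applies its channel and sends $Y_t$.
3. Multiply each $W_j$ by $g_j(Y_t)$.

The server outputs an index maximizing $\sum_tb_{t,j}$.

Suppose that the samples come from $p\in\mathcal C_i$. With the weights taken after round $t$, define
$$
S_t:=\frac{\sum_jW_j}{W_i}\,\exp\Big(\eta\ell_i\sum_{s\le t}(3/4-b_{s,i})\Big).
$$
By Lemma 4.3, this is a nonnegative supermartingale. Admissibility gives $S_0\le1/\delta_i$.

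If the output is not $i$, then $\sum_tb_{t,i}\le n/2$. Since $\sum_jW_j/W_i\ge1$, this implies $S_n\ge\exp(\eta\ell_in/4)\ge\delta_i^{-3}$. By Markov's inequality, that event has probability at most $\delta_i^2$. ∎

### 4.2 Lower bound

**Proposition 4.4.** For every $\delta\in(0,0.1]^M$, we have $n_{\rm bb}(\delta)\gtrsim1/\Phi_*$. If $B<\infty$, we also have $n_{\rm bb}(\delta)\ge\Gamma(\delta)/(6(2+\log B))$.

The idea is to run the protocol on a distribution $q$ that need not belong to any hypothesis. The protocol must then reject every hypothesis but one with constant probability.

**Lemma 4.5.** Suppose that a blackboard protocol with $n$ users meets the error bounds $\delta\in(0,0.1]^M$. For every $q\in\Delta_k$, there is an index $a$ such that, for all priors $\mu$ and selections $\mathbf p$,
$$
0.19\sum_{i\ne a}\mu_i\ell_i\le n\sup_{\mathbf T\in\mathcal T}\sum_{i\ne a}\mu_i\,\mathrm{KL}(\mathbf Tq\|\mathbf Tp_i), \tag{10}
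$$
$$
\sum_{i\ne a}\mu_i\lesssim n\sup_{\mathbf T\in\mathcal T}\sum_{i\ne a}\mu_i\,d_h^2(\mathbf Tq,\mathbf Tp_i). \tag{11}
$$

*Proof.* Let $a$ be a most likely answer under $\Pi_q$, and let $i\ne a$. The event that the answer differs from $i$ has probability at least $1/2$ under $\Pi_q$ and at most $\delta_i$ under $\Pi_{p_i}$. By data processing and $\ell_i\ge\log10$,
$$
\mathrm{KL}(\Pi_q\|\Pi_{p_i})\ge\frac{\ell_i}{2}-\log2\ge0.19\,\ell_i,\qquad d_h^2(\Pi_q,\Pi_{p_i})\ge0.4^2 .
$$

Fix $t$. Let $U_t$ consist of the public coins and the samples and coins of the other users, with those samples drawn from $q$. Given $U_t$, the transcript is obtained from $X_t$ through a channel $\mathbf T_{U_t}\in\mathcal T$ followed by a further channel. Neither these channels nor the law of $U_t$ depends on $i$. Convexity and data processing give
$$
\sum_{i\ne a}\mu_i\,\mathrm{KL}(\Pi_q\|\Pi_{p_i,t})\le\mathbb E\sum_{i\ne a}\mu_i\,\mathrm{KL}(\mathbf T_{U_t}q\|\mathbf T_{U_t}p_i).
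$$
The same inequality holds with $d_h^2$ in place of $\mathrm{KL}$. Sum over $t$ and apply Fact 2.6. ∎

*Proof of Proposition 4.4.* Fix $\mu$ and $\mathbf p$, and take $q=p_\mu$. If $\mu$ is balanced, then (11) and Lemma 2.7 give $1\lesssim n\,\Phi(\mu,\mathbf p)$, which proves the first bound.

For the second bound, note that $\mathbf Tq\le B\,\mathbf Tp_i$ for every $i$. Combining (10), Fact 2.1, and Lemma 2.7 gives
$$0.19\,G_\delta(\mu)\le n(2+\log B)\,\Phi(\mu,\mathbf p).$$
Take the supremum over $\mu$ and $\mathbf p$. ∎

*Proof of Theorem 4.1.* The first display follows from Propositions 4.2 and 4.4. Every admissible $\delta$ satisfies $\sum_i\delta_i^2\le0.1$, so Proposition 4.2 also gives $n^*_{\rm ada}\le98\Gamma^*$.

Conversely, suppose that a protocol has worst-case errors $e_i$ with $\sum_ie_i\le0.1$. Then $\delta_i:=\max\{e_i,0.1/M\}$ is admissible, and the protocol meets these error bounds. Proposition 4.4 gives $n^*_{\rm bb}\gtrsim\Gamma^*/(2+\log B)$ and $n^*_{\rm bb}\gtrsim1/\Phi_*$. Applying (5) with $\delta=0.1/M$ shows that $1/\Phi_*\ge\Gamma^*/\log(10M)$.

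Finally, suppose that the hypotheses are simple. The errors of the protocol in Proposition 4.2 satisfy $\sum_ie_i/\delta_i\le1$, so the same inequality holds for some fixed value of the public coins. For that value, $e_i\le\delta_i$ for all $i$, and $\sum_ie_i\le0.1$. ∎

**Remark 4.6 (Controlled sensing).** Active hypothesis testing with finitely many actions and observations is a special case. Let a sample contain one observation for each action, and let $\mathcal T$ consist of the coordinate projections. Theorem 4.1 places the optimal fixed-sample error exponent studied in [NAV13] between $c\Phi_*$ and $C(2+\log B)\Phi_*$, with absolute constants $c,C>0$.

### 4.3 Robust tests

For convex hypotheses, $\Gamma(\delta)$ is the supremum of the corresponding quantities for the simple problems given by selections. When $B$ is bounded and $\delta$ is admissible, the composite problem is therefore within a constant factor of its hardest simple subproblem. This is an approximate $M$-ary counterpart of the least favorable pairs of [HS73, VBP94].

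Total variation balls usually have $B=\infty$. However, they contain enough distributions to make the bound on $B$ unnecessary.

**Theorem 4.7 (Robust sample complexity).** Let $p_1^0,\dots,p_M^0$ be arbitrary distributions, let $\epsilon\in(0,1)$, and let $\mathcal C_i=\{p:d_{\rm TV}(p,p_i^0)\le\epsilon\}$. For every $\mathcal T$ and every admissible $\delta$,
$$
n_{\rm ada}(\delta)\lesssim\Gamma(\delta)\lesssim n_{\rm bb}(\delta)\,\log\frac{e\,n_{\rm bb}(\delta)}{\epsilon}.
$$
The same inequalities hold for $n^*_{\rm ada}$, $\Gamma^*$, and $n^*_{\rm bb}$.

*Proof.* The first inequality is part of Theorem 4.1. For the second, we may assume that $n=n_{\rm bb}(\delta)$ is finite. Fix $\mu$ and $\mathbf p$, and let $q=p_\mu$. Put $\xi:=\min\{\epsilon,(100n)^{-2}\}$ and $L:=2+\log(1/\xi)$. Define
$$
p_i':=\Big(1-\frac\xi\epsilon\Big)p_i+\frac\xi\epsilon\big((1-\epsilon)p_i^0+\epsilon q\big).
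$$
This is a convex combination of two members of $\mathcal C_i$. Hence $p_i'\in\mathcal C_i$ and $d_{\rm TV}(p_i,p_i')\le2\xi$. We also have $q\le p_i'/\xi$. Fact 2.1 and the triangle inequality give
$$
\mathrm{KL}(\mathbf Tq\|\mathbf Tp_i')\le L\big(2d_h^2(\mathbf Tq,\mathbf Tp_i)+8\xi\big).
$$
Apply (10) to the selection $\mathbf p'$, and use Lemma 2.7 for $\mathbf p$:
$$
0.19\sum_{i\ne a}\mu_i\ell_i\le2nL\,\Phi(\mu,\mathbf p)+8nL\xi\sum_{i\ne a}\mu_i .
$$
The function $\xi(2+\log(1/\xi))$ is increasing on $(0,1]$, so
$$8nL\xi\le\frac{16(1+\log(100n))}{10^4\,n}\le0.01.$$
It follows that $0.18\,G_\delta(\mu)\le2nL\,\Phi(\mu,\mathbf p)$, and hence $\Gamma(\delta)\le12nL\lesssim n\log(en/\epsilon)$. The starred version follows by choosing $\delta_i=\max\{e_i,0.1/M\}$, as in the proof of Theorem 4.1. ∎

## 5 Efficient protocols

The protocol of Section 4.1 solves a large minimax problem at every step. For simple, distinct hypotheses with a common error level, a greedy rule suffices. The rule decreases the Bhattacharyya union bound. Posterior-based rules of a similar kind appear in [NAV13], and potentials over pairs of hypotheses appear in [GKR10].

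**Lemma 5.1.** Suppose that a subroutine returns, for each balanced prior $\mu$, a channel $\mathbf T\in\mathcal T$ with $\Phi_{\mathbf T}(\mu)\ge\varphi$. Then an adaptive protocol with at most one call per user and no public coins has error probabilities summing to at most $M^2e^{-n\varphi/4}$.

*Proof.* Let $L_i$ be the probability under $p_i$ of the messages received so far. Put $w_i:=\sqrt{L_i}$ and $Z:=\sum_{i\ne j}w_iw_j$. If $Z=0$, use any channel, since $Z$ then remains zero. Otherwise, let $\mu:=w/\|w\|_1$ and use the channel returned for the prior $\bar\mu$ of Lemma 2.7. At the end, output a maximum likelihood index $\hat\imath$.

Let $Z_y$ be the value of $Z$ after the next message $y$. When $Z>0$,
$$
\sum_yZ_y=Z-\tfrac12\|w\|_1^2\,\Phi_{\mathbf T}(\mu)\le Z-\tfrac12\|w\|_1^2\,(1-\|\mu\|_\infty)\,\varphi\le\Big(1-\frac\varphi4\Big)Z .
$$
The last step uses $Z=\|w\|_1^2(1-\|\mu\|_2^2)\le2\|w\|_1^2(1-\|\mu\|_\infty)$. Initially $Z\le M^2$, so the sum of $Z$ over complete transcripts is at most $M^2e^{-n\varphi/4}$.

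A complete transcript contributes $\sum_{i\ne\hat\imath}L_i\le\sum_{i\ne\hat\imath}w_iw_{\hat\imath}\le Z$ to the sum of the error probabilities. ∎

### 5.1 Communication constraints

**Theorem 5.2.** Let $\mathcal T=\mathcal T_D$ and $\delta\le0.1$. For every family, there is an adaptive protocol that runs in $\mathrm{poly}(M,k,D)$ time per user, has error probabilities summing to at most $\delta$, and uses
$$
n\lesssim\frac{\log(M/\delta)}{\Psi_*}\,\max\Big\{1,\frac{\log(1/\Psi_*)}{D}\Big\}
$$
users. Conversely,
$$
n_{\rm bb}(\delta)\gtrsim\frac{1}{D\Psi_*}\,\max\Big\{1,\frac{\log(1/\delta)}{2+\log B}\Big\}.
$$

*Proof.* For the protocol, combine Lemma 5.1 with the algorithm of Theorem 3.1. For the converse, combine Proposition 4.4 and (5) with the bound $\Phi_*\lesssim D\Psi_*$. ∎

Thus, for one-bit messages, bounded $B$, and $\delta\le1/M$, the sample complexity is $\log(1/\delta)/\Psi_*$ up to a factor $O(\log(1/\Psi_*))$. This is the same logarithm that is unavoidable for two hypotheses.

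**Remark 5.3 (Low-dimensional families).** Suppose that the $p_i$ span a space of dimension $r$ and have pairwise Hellinger distances at least $\rho$. When finite, $\sigma(\mu,q)$ is the top eigenvalue of $\sum_i\mu_iu_iu_i^\top$, where $u_i=(p_i-q)/\sqrt q$. This matrix has rank at most $r+1$. For balanced $\mu$, its trace is $\sum_i\mu_i\chi^2(p_i\|q)\ge\rho^2/4$, by Lemma 2.7 for the identity channel. Hence $\Psi_*\gtrsim\rho^2/r$. Up to a logarithm, the factor $M$ in the tournament bound of [PJL22, Proposition 5.2] can therefore be replaced by $r$.

### 5.2 Local privacy

Let $\mathcal T$ be the set of $\epsilon_0$-locally private channels, meaning that $\mathbf T(y|x)\le e^{\epsilon_0}\mathbf T(y|x')$ for all $x,x',y$. Then $B\le e^{\epsilon_0}$ for every family. Define
$$
V(\mu):=\max_{S\subseteq[k]}\operatorname{Var}_{i\sim\mu}\big(p_i(S)\big),\qquad V_*:=\inf_{\mu\text{ balanced}}V(\mu).
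$$

**Theorem 5.4.** For every family, every $\epsilon_0\in(0,1]$, and every $\delta\le\min\{0.1,1/M\}$,
$$
n_{\rm bb}(\delta)\asymp n_{\rm ada}(\delta)\asymp\frac{\log(1/\delta)}{\epsilon_0^2\,V_*}.
$$
This rate is attained with one-bit messages in $\mathrm{poly}(M,k)$ time per user.

*Proof.* Fix a prior $\mu$ and let $q=p_\mu$. After removing unused outputs, a private channel can be written as $\mathbf T(y|\cdot)=c_y(1+(e^{\epsilon_0}-1)f_y)$. Here $c_y:=\min_x\mathbf T(y|x)>0$ and $f_y\in[0,1]^k$. We have $\mathbf Tq(y)\ge c_y$ and $\sum_yc_y\le1$. Since $\operatorname{Var}_{i\sim\mu}\langle p_i,f\rangle$ is convex in $f$, it is at most $V(\mu)$ on $[0,1]^k$. Hence
$$
\Phi_{\mathbf T}(\mu)\le2\sum_i\mu_i\,\chi^2(\mathbf Tp_i\|\mathbf Tq)\le2(e^{\epsilon_0}-1)^2\,V(\mu).
$$
The lower bound now follows from Proposition 4.4 and (5).

For the upper bound, let $K:=\sum_i\mu_i(p_i-q)(p_i-q)^\top$. If $s\in\{\pm1\}^k$ is the sign vector of $S$, then $\operatorname{Var}_{i\sim\mu}(p_i(S))=s^\top Ks/4$. By Fact 2.3, we can find in polynomial time a set $S$ whose variance is $\gtrsim V(\mu)$.

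Let $\mathbf T$ be $\epsilon_0$-randomized response applied to the indicator of $S$. Then
$$d_h(\mathbf Tp_i,\mathbf Tp_j)\ge d_{\rm TV}(\mathbf Tp_i,\mathbf Tp_j)=\tanh(\epsilon_0/2)\,|p_i(S)-p_j(S)|.$$
So $\Phi_{\mathbf T}(\mu)\gtrsim\epsilon_0^2V_*$ for every balanced $\mu$. Apply Lemma 5.1 and use $\log M\le\log(1/\delta)$. ∎

### 5.3 An example

**Example 5.5 (The Hadamard family).** Let the domain be $\mathbb F_2^d$ with $d\ge2$. Index the $M=2^d-1$ hypotheses by the nonzero $i\in\mathbb F_2^d$, and let
$$p_i(x)=2^{-d}\big(1+\gamma\chi_i(x)\big),\qquad\chi_i(x)=(-1)^{i\cdot x},\qquad\gamma\in(0,1].$$
For essentially this family, with $D$ and $\gamma$ fixed, [PJL22] proves lower bounds of $\Omega(M^{1/3})$ for blackboard protocols and $\Omega(\sqrt M)$ for adaptive ones. We compute $\Gamma^*$ for $\mathcal T_D$, where $D=2^b$ and $1\le b\le d$.

For the uniform prior $\mu$ and uniform $q$, Parseval's identity gives $\sigma(\mu,q)\le\gamma^2/M$. By Section 3.3, $\Phi(\mu)\le2D\gamma^2/M$. Jensen's inequality gives $G_\delta(\mu)\ge\frac{M-1}{M}\log(M-1)$ for every admissible $\delta$. Thus $\Gamma^*\gtrsim M\log M/(D\gamma^2)$.

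In the other direction, choose a uniformly random $b$-dimensional subspace $H$, and let the channel report $\chi_v(X)$ for $v$ in a basis of $H$. If $i\in H$ and $j\ne i$, the output determines $\chi_i(X)$, which has mean $\gamma$ under $p_i$ and mean $0$ under $p_j$. In that case $d_h^2(\mathbf Tp_i,\mathbf Tp_j)\ge\gamma^2/4$. Since $\Pr(i\in H)=(D-1)/M$, averaging over $H$ gives $\Phi_*\ge(D-1)\gamma^2/(8M)$. By (5),
$$
\Gamma^*\asymp\frac{M\log M}{D\gamma^2}.
$$
For $\gamma\le1/2$, we have $B\le3$, so this is the order of both $n^*_{\rm ada}$ and $n^*_{\rm bb}$.

## 6 Discussion

We have determined the adaptive sample complexity of $M$-ary hypothesis testing under arbitrary channel constraints, up to constants, for families with bounded likelihood ratios. The same formula governs blackboard protocols and, up to a logarithm, robust tests for arbitrary families. With few messages per user and a common error level, it reduces to a Hellinger max-cut problem and is nearly attained in polynomial time.

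Three questions remain open.

- The constant-factor result needs the permitted errors to sum to at most one, as they do in the formulation of [PJL22]. If every hypothesis may have constant error, our bounds give only $1/\Phi_*\lesssim n\lesssim(\log M)/\Phi_*$.
- Non-robust tests can exploit very large likelihood ratios to beat $\Gamma^*$. A constant-factor characterization in that regime would need a different quantity.
- The explicit formula (4) loses a factor of up to $D$ when $D$ is large. We do not know whether nearly optimal channels with many outputs can be found efficiently.

## Appendix A: Tightness of the dependence on likelihood ratios

**Proposition A.1.** For every $M=2^d-1\ge15$ and every $B\in[16,\infty]$, there is a family of $M$ distributions with likelihood ratios at most $B$ such that, for $\mathcal T=\mathcal T_2$,
$$
n^*_{\rm ada}\lesssim\frac{\Gamma^*}{\min\{\log B,\ \log M\}}.
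$$

*Proof.* Take the family of Example 5.5 with $\gamma=(B-1)/(B+1)$, or with $\gamma=1$ if $B=\infty$. Its likelihood ratios are at most $B$, and $\Gamma^*\asymp M\log M$.

Let $r:=\max\{1,\lceil16\log M/\log B\rceil\}$. The protocol keeps a list of candidates, initially all $M$ hypotheses, and runs for $16M$ stages. In each stage, if at least two candidates remain, it chooses one of them, say $i$, uniformly at random. It asks $r$ new users for $\chi_i(X)$ and deletes $i$ if at least $r/2$ answers equal $-1$. At the end, it outputs any remaining candidate.

If $i$ is true, each answer equals $-1$ with probability at most $1/B$. A stage therefore deletes the true hypothesis with probability at most $2^rB^{-r/2}\le B^{-r/4}\le M^{-4}$.

If $i$ is false, the answers are independent uniform signs, so $i$ is deleted with probability at least $1/2$. As long as two candidates remain, each stage thus deletes a false one with conditional probability at least $1/4$. By comparison with a $\mathrm{Binomial}(16M,1/4)$ variable and Hoeffding's inequality, two or more candidates survive with probability at most $e^{-M}$.

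The error probabilities therefore sum to at most $16M^{-2}+Me^{-M}\le0.1$. The number of users is at most
$$16Mr\lesssim\frac{M\log M}{\min\{\log B,\log M\}}.\qquad∎$$
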